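# Exact Asymptotics for Cross-validated Posterior Tempering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A power posterior raises the likelihood to a power $\alpha$, and Bayesian cross-validation is a natural way to choose it. In simulations the selected power is infinite about half of the time and very small otherwise, and the reason has been an open question. We determine its behavior in general regular parametric models, for held-out blocks whose size $m$ ranges from one observation to nearly the whole sample. In a well-specified model with nonzero mean curvature, leave-one-out selects $\alpha=\infty$ with probability tending to $1/2$, and otherwise a random multiple of $n^{-1/2}$. Its credible sets have limiting coverage $1/2$ at every nominal level, and under overdispersion its posterior is inconsistent. Larger blocks repair this at two sharp thresholds: the selected power tends to one under the model exactly when $m\gg\sqrt n$, and to the variance-matching power under misspecification exactly when $m/n\to1$. Yet leave-one-out is locally asymptotically minimax for prediction, and any rule with predictive regret of order $1/n$ must, with positive probability, slow the posterior to the rate $n^{-1/4}$. No data-driven power therefore serves both prediction and inference. In a Gaussian regression with $p$ covariates, leave-one-out becomes consistent exactly when $p\gg\sqrt n$.

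## 1 Introduction

Raising the likelihood to a power $\alpha$ is a standard way to protect a posterior against misspecification [7, 13]. The protection depends on how $\alpha$ is chosen, and the most familiar general-purpose method is cross-validation.

Ray, Avella Medina and Rush [16] found numerically that Bayesian leave-one-out cross-validation behaves erratically. In a well-specified regression it returned $\hat\alpha_n=\infty$ in about half of the samples and a vanishing power in the rest. In a misspecified regression it returned a power of order $1/n$. They proved Bernstein-von Mises (BvM) theorems for powers assumed to follow prescribed asymptotic patterns. They left open why the mixture appears, in which models it appears, and what happens in growing dimension.

This paper derives the law of the selected power instead of assuming it. It makes four contributions.

(a) We find the limit law in well-specified models (Theorem 1). The mixture appears precisely when the model has nonzero mean curvature. We deduce the coverage of credible sets, the law of the posterior mean and the predictive risk (Corollary 1).

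(b) We treat misspecified models and jointly scored blocks of size $m$ (Theorem 2). This gives necessary and sufficient conditions on $m$ for cross-validation to find the right power, and a simple correction for other block sizes (Corollary 2).

(c) We compare leave-one-out with all data-driven rules (Theorem 3). It attains the minimax predictive regret $\chi^2_1/(2n)$. Every rule that contracts faster than $n^{-1/4}$ under the model has worst-case regret of larger order than $1/n$.

(d) In Gaussian linear regression we show that the dimension acts like a block size, with a transition at $p\asymp\sqrt n$ (Theorem 4).

### 1.1 Related work

The closest papers concern predictive choice of the power. McLatchie et al. [12] showed that powers in a fixed compact interval give asymptotically equal predictions, and observed the atom at infinity in simulations. Lee, Liu and Nicholls [10] studied pointwise and joint predictive scores with the training sample held fixed. Xu et al. [23] obtained powers of order $1/n$ for an in-sample energy score in misspecified differential equation models. For point estimators, Sengupta and Sowell [18] derived a mixture limit for a ridge penalty tuned on one train-test split, and Dæhlen, Hjort and Hobæk Haff [3] treated tuned Z-estimators, including boundary optima. None of these gives the law of the cross-validated power or compares it with all other rules.

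Several ingredients are classical. Half-mass at a boundary goes back to Chernoff [1]. The mixture mean curvature is Komaki's [9]. The role of the trace $\tau$ below in comparing Bayesian and plug-in prediction appears in [6, 20], and its empirical version is an information matrix statistic [2, 15, 22]. For $\alpha=1$ our block score is the cumulative score of Fong and Holmes [5]. The target $1/\tau$ is the known magnitude adjustment [14, 17]; see [4, 11, 21] for other calibration methods. Our Laplace expansions are of the type in [8]. Corollary 2 and Theorem 3 are similar in spirit to the model selection theorems of Shao [19] and Yang [24].

### 1.2 Statistical model and cross-validated $\alpha$-posteriors

Let $X_1,\dots,X_n$ be i.i.d. with law $P$. The model consists of positive densities $f(x|\theta)$, $\theta\in\Theta\subset\mathbb R^p$, and $\pi$ is a prior density. For $J\subset\{1,\dots,n\}$ put
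$$\pi_{J,\alpha}(d\theta)\propto\pi(\theta)\prod_{i\in J}f(X_i|\theta)^\alpha\,d\theta .$$
We write $\pi_{n,\alpha}$ for the full sample. The value $\alpha=0$ gives the prior, and $\alpha=\infty$ gives the point mass at the maximum likelihood estimator (MLE). The leave-$m$-out score is
$$\mathrm{CV}_{n,m}(\alpha)=\binom nm^{-1}\sum_{|S|=m}\log\int\prod_{i\in S}f(X_i|\theta)\;\pi_{S^c,\alpha}(d\theta).\tag{1}$$
The case $m=1$ is the Bayesian cross-validation criterion of [16].

Let $\hat\alpha=\hat\alpha_{n,m}$ be a measurable maximizer of (1) over $[0,\infty]$. For $m=o(n)$ a maximizer exists with probability tending to one. For larger $m$, any value within $o_P(1)$ of the supremum may be used, and $\pi_{S^c,\infty}$ may be arbitrary when the training sample has no MLE.

### 1.3 Notation and general definitions

Write $Pg=\int g\,dP$, and let $P_n$ be the empirical measure. Let $\theta^*$ be the pseudo-true parameter and $\hat\theta$ the MLE. Define
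$$\ell(\theta,x)=\log\frac{f(x|\theta^*)}{f(x|\theta)},\qquad L(\theta)=P\ell(\theta,\cdot),\qquad L_J(\theta)=\frac1{|J|}\sum_{i\in J}\ell(\theta,X_i),$$
with $L_n$ for the full sample. The score is $s=-\nabla\ell(\theta^*,\cdot)$, and
$$V=\nabla^2L(\theta^*),\qquad M=P[ss^\top],\qquad \tau=\operatorname{tr}(V^{-1}M)/p .$$
A correct model has $\tau=1$. We call the data overdispersed if $\tau>1$.

Let $\nu_\lambda\propto e^{-L/\lambda}\pi$, with $\nu_0=\delta_{\theta^*}$ and $\nu_\infty=\pi$. The posterior predictive density is $\bar f_\alpha=\int f(\cdot|\theta)\,\pi_{n,\alpha}(d\theta)$. With $\hat V=\nabla^2L_n(\hat\theta)$, let $\mathcal E_\gamma(\alpha)$ be the smallest ellipsoid $\{(\theta-\hat\theta)^\top\hat V(\theta-\hat\theta)\le R\}$ whose $\pi_{n,\alpha}$-probability is at least $\gamma\in(0,1)$.

Throughout, $Z$ is standard normal with distribution function $\Phi$, $[x]_+=\max(x,0)$, and $\Rightarrow$ is convergence in law. Infima are assumed measurable.

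### 1.4 Organization

Section 2 works out an example in closed form. Section 3 states the results and Section 4 discusses their scope. The proofs are in Appendix A and rest on the lemmas of Appendix B.

## 2 A motivating example

Fit the model $N(\theta,1)$, with a flat prior, to data with variance $\tau$. Let $T=S^c$, $k=n-m$ and $\lambda=1/(k\alpha)$. The predictive law of the held-out mean $\bar X_S$ is $N(\bar X_T,\lambda+1/m)$. The average of $(\bar X_S-\bar X_T)^2$ over all splits is $n\hat s^2/(mk)$, where $\hat s^2$ is the sample variance. Maximizing (1) gives exactly
$$\frac1{\hat\alpha}=\Big[1+\frac nm(\hat s^2-1)\Big]_+ .\tag{2}$$
Cross-validation thus multiplies the observed excess dispersion by $n/m$. When $\tau=1$ the excess is noise of order $n^{-1/2}$, which is negative half of the time and negligible only if $m\gg\sqrt n$. When $\tau\neq1$, the right side of (2) tends to $\tau$ only if $m/n\to1$. The table shows what survives in general models.

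| Block size | Well specified, nonzero curvature | Overdispersed |
|---|---|---|
| $m$ fixed | $\infty$ with probability $1/2$, else order $n^{-1/2}$ | $\hat\alpha=O_P(1/n)$ |
| $1\ll m\ll\sqrt n$ | $\infty$ with probability $1/2$, else order $m/\sqrt n$ | $\hat\alpha\sim m/\{n(\tau-1)\}$ |
| $m\sim c\sqrt n$ | nondegenerate limit with an atom at $\infty$ | as above |
| $\sqrt n\ll m\ll n$ | $\hat\alpha\to1$ | as above |
| $m/n\to\rho\in(0,1]$ | $\hat\alpha\to1$ | $1/\hat\alpha\to1+(\tau-1)/\rho$ |

## 3 Asymptotic results for the cross-validated $\alpha$-posterior

We use three regularity conditions, none of which requires a correct model or a compact parameter space.

**(A0)** $\theta^*$ is interior to $\Theta$, and $L$ is finite. For each $\delta>0$ there is $c>0$ such that $\inf_{|\theta-\theta^*|\ge\delta}L_n(\theta)\ge c$ with probability tending to one.

**(A1)** $\pi$ is a probability density that is positive and $C^4$ near $\theta^*$.

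**(A2)** There is a function $B\ge1$ with finite moments of all orders such that $\ell(\theta,x)\ge-B(x)$ for all $\theta$. On a fixed neighborhood of $\theta^*$, $\ell(\cdot,x)$ is $C^6$ and its derivatives of orders $0$ to $6$ are bounded by $B(x)$. The matrices $V$ and $M$ are positive definite.

These conditions cover, for example, Gaussian regression with known variance and logistic regression, with nondegenerate covariates having all moments. In both cases the separation in (A0) follows from convexity.

### 3.1 The limit law in well-specified models

#### 3.1.1 Main result

With all derivatives taken at $\theta^*$ and $V$ held fixed, define
$$b=V^{-1}\nabla\Big\{\log\pi-\tfrac12\operatorname{tr}(V^{-1}\nabla^2L)\Big\},\qquad h=\frac{\operatorname{tr}(V^{-1}\nabla^2f)}{2f}+b^\top s .$$
The function $h$ is the direction in which tempering first moves the predictive density. Let $h_\perp=h-s^\top M^{-1}P[sh]$ be its component orthogonal to the scores, and set
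$$\sigma^2=Ph_\perp^2,\qquad\kappa^2=Ph^2,\qquad\kappa_m^2=\kappa^2+(m-1)p/2 .$$

**(A3)** $P$ has density $f(\cdot|\theta^*)$, and $\int\partial^\beta f(x|\theta^*)\,dx=0$ for $1\le|\beta|\le4$. Moreover $\kappa>0$, and the mixture $\int f(\cdot|\theta)\,\nu_\lambda(d\theta)$ differs from $P$ for every $\lambda\in(0,\infty]$.

The last requirement holds whenever mixtures of the model are identifiable.

**Theorem 1.** Assume (A0)–(A3) and $m=o(n)$. With $W_n=\sqrt n\,P_nh_\perp$,
$$\frac1{\hat\alpha}=(1+o_P(1))\,\frac{\big[\,pm/2+\sqrt n\,W_n+O_P(\sqrt m)\,\big]_+}{\kappa_m^2}.\tag{3}$$
If $\sigma=0$, then $1/\hat\alpha=O_P(1)$. If $\sigma>0$, the following hold.

1. For fixed $m$, $\;1/(\sqrt n\,\hat\alpha)\Rightarrow\sigma[Z]_+/\kappa_m^2$.
2. If $m/\sqrt n\to c\in[0,\infty]$, then
$$\mathbb P(\hat\alpha=\infty)\to\Phi\Big(-\frac{pc}{2\sigma}\Big),\qquad\frac1{\hat\alpha}\Rightarrow\Big[1+\frac{2\sigma Z}{pc}\Big]_+ .$$
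For $c=0$ the last limit is $0$ or $\infty$, each with probability $1/2$.

**Corollary 1.** Assume (A0)–(A3), $\sigma>0$ and $m=1$. Let $\xi\sim N(0,V^{-1})$ be independent of $\zeta=\sigma[Z]_+/\kappa^2$.

1. The total variation distance between $\pi_{n,\hat\alpha}$ and $N(\hat\theta,V^{-1}/(n\hat\alpha))$ tends to zero in probability. The posterior is therefore a point mass with limiting probability $1/2$, and otherwise has radius of order $n^{-1/4}$.
2. For every $\gamma\in(0,1)$, $\;\mathbb P(\theta^*\in\mathcal E_\gamma(\hat\alpha))\to1/2$.
3. If the prior has a mean, the posterior mean $\hat\theta^B$ satisfies $\sqrt n(\hat\theta^B-\theta^*)\Rightarrow\xi+\zeta b$. This limit is not normal unless $b=0$.
4. $n\,\mathrm{KL}(P\,\|\,\bar f_{\hat\alpha})\Rightarrow\frac12\int\{s(x)^\top\xi+\zeta h(x)\}^2\,dP(x)$. The limit has mean $p/2+\sigma^2/(4\kappa^2)$, compared with $p/2$ for any fixed $\alpha>0$.

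#### 3.1.2 Discussion

The number $\sigma$ does not depend on the prior. Up to normalization it is the mixture mean curvature of the model [9]. In a full exponential family, $\sigma=0$ forces the sufficient statistic to lie on an ellipsoid. Hence $\sigma>0$ for normal location, Poisson and exponential data. For Bernoulli and multinomial data $\sigma=0$, and the selected power cannot vanish.

The well-specified experiment of [16] has two standard normal covariates, standard normal noise $\epsilon$, a standard normal prior and $\theta^*=(-0.5,0.1)$. There $b=-\theta^*$ and $h=\frac12|x|^2(\epsilon^2-1)+\epsilon\,b^\top x$. Thus $\sigma^2=4$, $\kappa^2=4.26$, and
$$1/(\sqrt n\,\hat\alpha)\Rightarrow(2/4.26)\,[Z]_+ .$$
The asymptotic exponent is $-1/2$, whereas their finite-sample fit gave $-0.63$. It lies exactly at the threshold they identified for normality of the posterior mean. Also, the finite part of $\hat\alpha$ stays random after rescaling, so their hypothesis $\hat\alpha_n/\alpha_n\to1$ fails for this method.

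### 3.2 Misspecification and large blocks

#### 3.2.1 Main result

For $\lambda\in[0,\infty]$ define
$$\Psi_m(\lambda)=\mathbb E\log\int\exp\Big\{-\sum_{i=1}^m\ell(\theta,X_i)\Big\}\,\nu_\lambda(d\theta).$$

**Theorem 2.** Assume (A0)–(A2).

1. Let $m$ be fixed. Then $1/(n\hat\alpha)$ converges in probability to the set of maximizers of $\Psi_m$ in $[0,\infty]$.
   - If $\tau>1$, then $n\hat\alpha=O_P(1)$ and the posterior is inconsistent: for each $\eta>0$, some fixed ball around $\theta^*$ has $\pi_{n,\hat\alpha}$-probability below $\eta$ with probability tending to one.
   - If $\tau<1$, then either $\hat\alpha=\infty$ or $n\hat\alpha$ is bounded, in the sense that $n\hat\alpha\,\mathbf 1\{\hat\alpha<\infty\}=O_P(1)$.
2. Let $m\to\infty$ and $n-m\ge n^\varepsilon$ for some $\varepsilon>0$. Define the corrected power $\tilde\alpha$ by
$$\frac1{\tilde\alpha}=\frac{n-m}n+\frac mn\cdot\frac1{\hat\alpha}.\tag{4}$$
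Then $1/\tilde\alpha=\max\{\tau,\,1-m/n\}+o_P(1)$. The same holds if (1) is averaged over any diverging number of independent, uniformly drawn splits.

**Corollary 2.** Assume (A0)–(A2) and $1\le m\le n-n^\varepsilon$. Limits below are in probability.

1. Under (A3) with $\sigma>0$, $\;\hat\alpha\to1$ if and only if $m/\sqrt n\to\infty$.
2. If $\tau\ne1$, $\;\hat\alpha\to1/\tau$ if and only if $m/n\to1$.
3. If $m\to\infty$ and $\liminf m/n\ge1-\tau$, then $\tilde\alpha\to1/\tau$ and $d_{\rm TV}\big(\pi_{n,\tilde\alpha},N(\hat\theta,\tau V^{-1}/n)\big)\to0$. If also $M=\tau V$, then $\mathbb P(\theta^*\in\mathcal E_\gamma(\tilde\alpha))\to\gamma$.

#### 3.2.2 Discussion

Overdispersion of any size, however small, makes the leave-one-out posterior inconsistent. The omitted-variable experiment of [16] has $M=2V$, so $\tau=2$. This explains the order $1/n$ seen there.

Formula (4) gives a remedy that requires no Hessian or score calculations. When $\tau\ge1$, it suffices to take any growing block size allowed in Theorem 2 and replace $\hat\alpha$ by its weighted harmonic mean with $1$. In the omitted-variable experiment this restores exact limiting coverage. When $M$ is not proportional to $V$, no scalar power reproduces the sandwich covariance $V^{-1}MV^{-1}$, and $1/\tau$ matches it on average.

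### 3.3 Minimax prediction and its cost for inference

#### 3.3.1 Main result

Tempering is meant for data that may depart from the model. For bounded $g$ with $Pg=0$, let $dP_{n,g}=(1+g/\sqrt n)\,dP$. The scaled regret against the best power for the observed sample is
$$\mathrm{Reg}_{n,g}(\alpha)=n\Big\{\mathrm{KL}(P_{n,g}\|\bar f_\alpha)-\inf_{\alpha'\in[0,\infty]}\mathrm{KL}(P_{n,g}\|\bar f_{\alpha'})\Big\}.$$
A *rule* is any sequence of statistics $\check\alpha_n\in[0,\infty]$. Its worst-case regret tail is
$$\mathcal R(x)=\sup_g\,\limsup_{n\to\infty}\,P_{n,g}^n\big(\mathrm{Reg}_{n,g}(\check\alpha_n)>x\big),\qquad x>0 .$$

**Theorem 3.** Assume (A0)–(A3) and $\sigma>0$.

1. Every rule satisfies $\mathcal R(x)\ge\mathbb P(\chi^2_1>2x)$ for all $x>0$. Leave-one-out cross-validation attains equality for all $x>0$.
2. If a rule has $\mathcal R(x)<1$ for some $x$, then for every $\eta>0$,
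$$\liminf_{n\to\infty}P^n\big(\check\alpha_n\le\eta\,n^{-1/2}\big)>0 .$$

#### 3.3.2 Discussion

When $\check\alpha_n\le\eta n^{-1/2}$, Lemma 1 shows that the posterior gives mass $O(\eta^{p/2})$ to the ball of radius $n^{-1/4}$ around $\theta^*$. The slow contraction of the leave-one-out posterior is therefore shared by every rule that tracks the best predictive power. Conversely, a rule that stays bounded away from zero under the model has $\mathcal R\equiv1$. This includes every fixed power and the corrected power (4). No change of validation scheme can remove the conflict.

### 3.4 Growing dimension

Let $Y=X\beta+\epsilon$ with $\epsilon\sim N(0,\tau I_n)$, where $X$ is a deterministic $n\times p$ matrix of full column rank and $p=p_n$. Fit the unit-variance Gaussian model with a flat prior. Let $\Pi$ be the hat matrix and $\hat s^2=|Y-\Pi Y|^2/(n-p)$. Let $\hat\alpha$ be the leave-one-out choice in $(0,\infty]$.

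**Theorem 4.** Assume $\limsup p/n<1$ and $\max_i|n\Pi_{ii}/p-1|\to0$. Then
$$\frac1{\hat\alpha}=\Big[1+\frac np\Big\{\hat s^2-1+o_P\big(n^{-1/2}+|\tau-1|\big)\Big\}\Big]_+ .\tag{5}$$
In particular, when $\tau=1$, $\hat\alpha\to1$ in probability if and only if $p/\sqrt n\to\infty$. If $\tau=1$ and $p/\sqrt n\to c<\infty$, then $\mathbb P(\hat\alpha=\infty)\to\Phi(-c/\sqrt2)$.

The leverage condition holds with probability tending to one for Gaussian designs with $p\gg\log n$. Formula (5) is (2) with $p$ in place of $m$.

## 4 Discussion

The power that predicts best and the power that quantifies uncertainty are different objects. Leave-one-out estimates the first as well as possible, and large jointly scored blocks estimate the second. Theorem 3 shows that an analyst who wants both needs two powers.

Theorems 1–3 concern regular models of fixed dimension, and Theorem 4 concerns one Gaussian model. We have not analyzed SafeBayes or variational approximations. Singular models, such as mixtures and neural networks, also remain open, because there tempering need not move the predictive density linearly in $1/(n\alpha)$.

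## Appendix A. Proofs of main results

**Regular functions.** After an affine change of parameter, $\theta^*=0$ and $V=I$. Fix $\delta>0$ so that $U=\{|\theta|\le2\delta\}$ lies inside the neighborhoods in (A1) and (A2), and $|\nabla^2L-I|\le1/4$ on $U$. Let $c_0>0$ be the constant of Lemma 3. Call $F:\Theta\to\mathbb R$ *regular* if

- $F(0)=0$, and $F(\theta)\ge c_0$ for $|\theta|\ge\delta$;
- on $U$, $F$ is $C^6$, its derivatives of orders $0$ to $6$ are bounded by $PB+1$, and $\frac12I\preceq\nabla^2F\preceq2I$.

Convex combinations of regular functions are regular. A regular $F$ has a unique minimizer $\theta_F$, and strong convexity gives
$$|\theta_F|<\delta,\qquad|\theta_F|\le2|\nabla F(0)|,\qquad-F(\theta_F)\le|\nabla F(0)|^2 .\tag{6}$$
Put $\nu_{F,\lambda}\propto e^{-F/\lambda}\pi$ and $\nu_{F,0}=\delta_{\theta_F}$.

**Splits.** Write $T=S^c$, $k=n-m$, $\theta_J=\theta_{L_J}$ and $\bar B_J=|J|^{-1}\sum_{i\in J}B(X_i)$. Let $\operatorname{av}$ denote the average over splits. With $\lambda=1/(k\alpha)$, the criterion (1) equals, up to a term free of $\lambda$,
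$$\mathcal K(\lambda)=\operatorname{av}\log\int e^{-mL_S}\,d\nu_{L_T,\lambda}.$$
We write $\hat\lambda=1/(k\hat\alpha)$, $u=m\lambda$ and $\hat u=m\hat\lambda$.

**Orders.** The notation $Y_S=O_*(a_n)$ means that $\|Y_S\|_{L^q}\le C_qa_n$ for every $q$, uniformly in $S$. A variable that is defined only when certain losses are regular is set to zero otherwise. These orders multiply by Hölder's inequality. By Markov's inequality they imply $\operatorname{av}|Y_S|^q=O_P(a_n^q)$. The constants $c,C>0$ may change between lines.

### A.1 Proof of Theorem 1

We use Theorem 2, whose proof depends only on Appendix B.

**Step 1: $\hat u\to0$ in probability.** By passing to subsequences, we may take $m$ fixed or $m\to\infty$.

For fixed $m$ and $\lambda>0$, $-\Psi_m(\lambda)$ is the Kullback-Leibler divergence from $P^m$ to a mixture whose first marginal differs from $P$, by (A3). So $0$ is the only maximizer of $\Psi_m$, and Theorem 2(1) applies.

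For $m\to\infty$, Theorem 2(2) with $\tau=1$ gives $(k/n)(1+\hat u)\to1$.

**Step 2: local maximization.** Put $a_n=\kappa_m^2/(2m)$, which is bounded away from $0$ and $\infty$. Lemma 4 gives $\bar A_1=o_P(1)$. Choose $\epsilon_n\to0$ so slowly that $\hat u$ and $|\bar A_1|$ are $o_P(\epsilon_n)$. By Lemma 4, uniformly for $0\le u\le\epsilon_n$,
$$\mathcal K(u/m)-\mathcal K(0)=u\bar A_1-a_nu^2(1+o_P(1)).$$
If $\bar A_1\le0$, the maximizer is exactly $0$. If $\bar A_1>0$, the substitution $u=y\bar A_1/(2a_n)$ makes the right side a positive multiple of $2y-y^2(1+o_P(1))$, so the maximizing $y$ tends to one. Hence
$$1/\hat\alpha=(1+o_P(1))\,[k\bar A_1]_+/\kappa_m^2 .\tag{7}$$

**Step 3: the slope.** In the notation of Lemma 4, $\hat M-\hat V=P_n[\nabla^2f/f](\hat\theta)$. This is $O_P(n^{-1/2})$ by (A3), and $\hat V^{-1}=I+O_P(n^{-1/2})$. With $j=\Delta f/(2f)$, where $\Delta$ is the Laplacian in $\theta$, we get
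$$\tfrac p2(\hat\tau-1)=P_nj(\hat\theta)+O_P(1/n).$$
By (A3), at $\theta=0$,
$$P\,\nabla(\partial^\beta f/f)=-P[s\,\partial^\beta f/f],\qquad|\beta|=1,2.\tag{8}$$
Also $\hat\theta=P_ns+O_P(1/n)$. A Taylor expansion therefore gives
$$\tfrac p2(\hat\tau-1)=P_n\big(j(0)-s^\top P[sj(0)]\big)+O_P(1/n)=P_nh_\perp+O_P(1/n).$$
Lemma 4 now yields $k\bar A_1=pm/2+\sqrt nW_n+O_P(\sqrt m)$, and (7) becomes (3). The other claims follow because $W_n\Rightarrow\sigma Z$, $\sqrt m=o(\sqrt n)$ and $\kappa_m^2\asymp m$. ∎

### A.2 Proof of Corollary 1

Put $\xi_n=\sqrt n\hat\theta$ and $\lambda=1/(n\hat\alpha)$, so that $\pi_{n,\hat\alpha}=\nu_{L_n,\lambda}$. Since $P[sh_\perp]=0$, the central limit theorem and (3) give $(\xi_n,\sqrt n\lambda)\Rightarrow(\xi,\zeta)$ with independent components. Part 1 follows from Lemma 1(a) and $\hat V\to I$.

Consider any data-dependent $\alpha$ with $n\alpha\to\infty$ in probability. By Lemma 1(a), the ellipsoid $\mathcal E_\gamma(\alpha)$ has $R=(\chi^2_{p,\gamma}+o_P(1))/(n\alpha)$, where $\chi^2_{p,\gamma}$ is the $\gamma$-quantile. Hence
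$$\theta^*\in\mathcal E_\gamma(\alpha)\iff\xi_n^\top\hat V\xi_n\le(\chi^2_{p,\gamma}+o_P(1))/\alpha .\tag{9}$$
The left side of this inequality tends in law to $\chi^2_p$. For $\alpha=\hat\alpha$, the right side tends to $0$ or $\infty$ with probability $1/2$ each. This proves part 2.

Lemma 1 and the finite prior mean give $\hat\theta^B=\hat\theta+\lambda b_{L_n}+O(\lambda^2)$, with $b_{L_n}\to b$. This proves the limit in part 3. It is not normal when $b\ne0$, because the third cumulant of $\zeta$ is positive.

Finally, $n\,\mathrm{KL}(P\|\bar f_\infty)=nL(\hat\theta)=|\xi_n|^2/2+o_P(1)$. Lemma 6 with $g=0$ gives the limit
$$\tfrac12|\xi|^2+\zeta\,\xi^\top P[sh]+\tfrac12\kappa^2\zeta^2 .$$
Here $\mathbb E\zeta^2=\sigma^2/(2\kappa^4)$, and a fixed $\alpha$ corresponds to $\zeta=0$. This proves part 4. ∎

### A.3 Proof of Theorem 2

**Part 1.** Convergence to the set of maximizers follows from Lemma 5.

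If $\tau>1$, then $\Psi_m'(0)>0$, so $1/(n\hat\alpha)$ exceeds a positive constant with probability tending to one. By Lemma 1(a), the posterior density near $0$ is then bounded by a constant. Small fixed balls therefore have small posterior mass.

If $\tau<1$, Lemma 4 gives $\mathcal K(u/m)-\mathcal K(0)\le-cu+O_P(1)u^2$ for $u\le1$. Thus either $\hat u=0$ or $1/\hat u=O_P(1)$.

**Part 2.** Put
$$N=\min(m,k),\qquad w=\frac n{mk}\asymp\frac1N,\qquad r=r(\lambda)=\frac{\lambda+1/m}w=\frac kn(1+m\lambda).$$
Then $r(\hat\lambda)=1/\tilde\alpha$. With $\Lambda_S=-m\inf L_S$, define
$$Y_S(\lambda)=\log\int e^{-mL_S}\,d\nu_{L_T,\lambda}-\Lambda_S+\frac p2\log\frac nk .$$
The function $\operatorname{av}Y_S$ differs from $\mathcal K$ by a term free of $\lambda$. Call a split *good* if $L_S$ and $L_T$ are both regular. By Lemma 3, the fraction $\gamma_n$ of good splits satisfies $1-\gamma_n=O_P(N^{-q})$ for every $q$.

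*Good splits.* Let $0<\lambda\le1$ and $1/\lambda'=m+1/\lambda$. The function $F=\lambda'(mL_S+L_T/\lambda)$ is regular. Applying (13) to $(F,\lambda')$ and to $(L_T,\lambda)$ gives
$$Y_S(\lambda)=-\frac p2\log r-E_S+\psi(F)-\psi(L_T)+O(\sqrt\lambda),$$
where
$$E_S=\min_\theta\Big\{m\big(L_S(\theta)-L_S(\theta_S)\big)+\big(L_T(\theta)-L_T(\theta_T)\big)/\lambda\Big\}.$$
By (6), the points $\theta_S$, $\theta_T$ and $\theta_F$ lie in the ball around $0$ of radius $\varrho=\min\{\delta,\,2|\nabla L_S(0)|+2|\nabla L_T(0)|\}$. Let $e_S$ be $\varrho$ plus the largest deviation of $\nabla^2L_S$ and $\nabla^2L_T$ from $I$ on this ball. Then $e_S$ is free of $\lambda$, and $e_S=O_*(N^{-1/2})$ by Lemma 3.

Put $D_S=|\theta_S-\theta_T|^2/w$. Bounding both losses above and below by quadratics gives
$$\Big|E_S-\frac{D_S}{2r}\Big|\le e_S\frac{D_S}{2r},\qquad|\psi(F)-\psi(L_T)|\le Ce_S .$$
Next, $\theta_J=-\nabla L_J(0)+O_*(1/|J|)$, so
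$$D_S=|\nabla L_S(0)-\nabla L_T(0)|^2/w+O_*(N^{-1/2}).$$
The leading term is $O_*(1)$. By the variance formula for sampling without replacement, its average over all splits is $(n-1)^{-1}\sum_i|s(X_i)-P_ns|^2$, which tends to $p\tau$. By Chebyshev's inequality, a diverging number of random splits has the same limit.

It follows that, uniformly in $0\le\lambda\le1$,
$$\operatorname{av}\big[Y_S(\lambda)\mathbf 1_{\rm good}\big]=-\frac p2\Big\{\gamma_n\log r+\frac{\tau+o_P(1)}r\Big\}+O(\sqrt\lambda)+o_P(1).\tag{10}$$
The case $\lambda=0$ is obtained by continuity.

For $\lambda\ge1$, the density of $\nu_{L_T,\lambda}$ is at most $C\pi$. Applying (13) to $(L_S,1/m)$ then gives $Y_S(\lambda)\le C+\frac p2\log w$ on good splits. This bound tends to $-\infty$.

*Other splits.* For every $\lambda$ we have $Y_S(\lambda)\le\frac p2\log(n/k)$. Moreover $(1-\gamma_n)\log(n/k)=o_P(1)$, since either $m\le n/2$ or $N\ge n^\varepsilon$. So these splits contribute at most $o_P(1)$, uniformly in $\lambda$.

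A lower bound is needed at one point only. Let $r^*=\max(\tau,k/n)$ and $\lambda^*=\max(wr^*-1/m,\,n^{-2})$. Then $\lambda^*\to0$ and $r(\lambda^*)=r^*+o(1)$. If $L_T$ is regular, $\nu_{L_T,\lambda^*}(U)\ge c$. In all cases $\nu_{L_T,\lambda^*}(U)\ge\pi(U)e^{-2n^2\bar B_T}$. Hence
$$Y_S(\lambda^*)\ge-C-2m\bar B_S-2n^2\bar B_T\,\mathbf 1\{L_T\text{ is not regular}\}.$$
By Lemma 3, the expected contribution of the splits that are not good is bounded below by $-C_q(m^{1-q}+n^2k^{-q})$. This tends to zero for large $q$.

*Conclusion.* Compare $\hat\lambda$ with $\lambda^*$. First, $\hat\lambda\le1$ with probability tending to one. Next, (10) and $\tau>0$ show that $r(\hat\lambda)$ and its reciprocal are $O_P(1)$. Therefore $\hat\lambda\le w\,r(\hat\lambda)\to0$. By (10) again, $r(\hat\lambda)$ minimizes $\log r+\tau/r$ over $r\ge k/n$ up to $o_P(1)$. This function decreases on $(0,\tau]$ and increases afterwards, so $r(\hat\lambda)=r^*+o_P(1)$. ∎

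### A.4 Proof of Corollary 2

Pass to subsequences on which $m/n\to\rho$ and $m$ is either constant or divergent. If $\rho>0$, Theorem 2(2) gives
$$1/\hat\alpha\to[1+(\tau-1)/\rho]_+ .$$
For $\tau=1$ this limit is $1$, and Theorem 1 covers $\rho=0$. This proves part 1.

For $\tau\ne1$, the displayed limit equals $\tau$ only when $\rho=1$. It remains to rule out $\rho=0$. Constant $m$ is excluded by Theorem 2(1). If $m\to\infty$ and $\tau>1$, then $\hat u\to\tau-1$, so $\hat\alpha\to0$. If $m\to\infty$ and $\tau<1$, then $\hat u\to0$, and the negative slope in Lemma 4 forces $\hat\alpha=\infty$ with probability tending to one. This proves part 2.

Part 3 follows from Theorem 2(2), Lemma 1(a) and (9), since $\xi_n\Rightarrow N(0,M)$. ∎

### A.5 Proof of Theorem 3

The sequences $P^n$ and $P^n_{n,g}$ are mutually contiguous, so $o_P(1)$ terms are negligible under both. Put $\zeta=1/(\sqrt n\alpha)$ and $N_n=P[gh]-\xi_n^\top P[sh]$. Define
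$$\rho_n(\zeta)=\frac{(\kappa^2\zeta-N_n)^2-[-N_n]_+^2}{2\kappa^2}.$$
This is $\frac12\kappa^2\zeta^2-N_n\zeta$ minus its minimum over $\zeta\ge0$. For every $K<\infty$,
$$\sup_\alpha\big|\min\{K,\mathrm{Reg}_{n,g}(\alpha)\}-\min\{K,\rho_n(\zeta)\}\big|=o_P(1).\tag{11}$$
Indeed, Lemma 6 gives uniform approximation for $\zeta$ in any bounded interval. It also shows that, outside a large enough interval, both quantities exceed $K$ with probability close to one.

**Upper bound for leave-one-out.** By (3), the selected value satisfies $\kappa^2\hat\zeta=[W_n]_++o_P(1)$. For all real $x,y$,
$$([x]_+-y)^2-[-y]_+^2\le(x-y)^2 .$$
Therefore $\rho_n(\hat\zeta)\le(W_n-N_n)^2/(2\kappa^2)+o_P(1)$. Since $\xi_n=\sqrt nP_ns+o_P(1)$,
$$W_n-N_n=\sqrt nP_nh-P[gh]+o_P(1),$$
which tends in law to $N(0,\kappa^2)$ under $P^n_{n,g}$. By (11), $\mathcal R(x)\le\mathbb P(\chi_1^2>2x)$.

**Lower bound for every rule.** Choose a bounded, centered $g_0$ close enough to $h$ in $L^2(P)$ that $P[g_0h]>0$ and $P[g_0h_\perp]>0$. Write $\mathbb P_a$ for $P^n_{n,ag_0}$. Under $\mathbb P_a$,
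$$N_n\Rightarrow N\big(aP[g_0h_\perp],\,|P[sh]|^2\big).\tag{12}$$
Hence $\epsilon(a)=\limsup_n\mathbb P_a(N_n<0)$ tends to $0$ as $a\to\infty$.

Given a rule, let $\check\zeta=1/(\sqrt n\check\alpha_n)$ and define the statistic
$$\hat a=\big(\kappa^2\check\zeta+\xi_n^\top P[sh]\big)/P[g_0h].$$
On $\{N_n\ge0\}$ we have $\rho_n(\check\zeta)=P[g_0h]^2(\hat a-a)^2/(2\kappa^2)$. Fix $x'>x$ and put $t=\kappa\sqrt{2x'}/P[g_0h]$. By (11),
$$\mathbb P_a(\mathrm{Reg}\le x)\le\mathbb P_a(|\hat a-a|<t)+\epsilon(a)+o(1).$$

Take $a_j=a_0+2jt$ for $j=1,\dots,J$. The events $\{|\hat a-a_j|<t\}$ are disjoint, so
$$\sum_{j=1}^J\mathbb P_{a_j}(|\hat a-a_j|<t)\le\mathbb E\max_j\frac{d\mathbb P_{a_j}}{dP^n}.$$
The likelihood ratios have bounded second moments. They converge jointly in law to $\exp(a_j\|g_0\|Z-a_j^2\|g_0\|^2/2)$, where $\|g_0\|$ is the $L^2(P)$ norm. The right side thus converges to the integral of the maximum of $J$ unit normal densities with means spaced $2t\|g_0\|$ apart. That integral is $1+(J-1)\,\mathbb P(|Z|\le t\|g_0\|)$. Consequently
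$$1-\mathcal R(x)\le\frac1J+\mathbb P(|Z|\le t\|g_0\|)+\max_j\epsilon(a_j).$$
Let $a_0\to\infty$, then $J\to\infty$, $x'\downarrow x$ and $g_0\to h$. Then $t\|g_0\|\to\sqrt{2x}$, which proves part 1.

**Part 2.** On $\{\check\zeta<1/\eta\}$ we have $\rho_n(\check\zeta)\ge[N_n-\kappa^2/\eta]_+^2/(2\kappa^2)$. By (11) and (12), for $a$ large enough,
$$\limsup_n\mathbb P_a\big(\mathrm{Reg}\le x,\ \check\zeta<1/\eta\big)\le\tfrac12(1-\mathcal R(x)).$$
Since $\liminf_n\mathbb P_a(\mathrm{Reg}\le x)\ge1-\mathcal R(x)>0$, we get $\liminf_n\mathbb P_a(\check\zeta\ge1/\eta)>0$. By contiguity the same holds under $P^n$. ∎

### A.6 Proof of Theorem 4

Let $e=Y-\Pi Y$, $z_i=e_i/\sqrt{1-\Pi_{ii}}$ and $a_i=n\Pi_{ii}/p$. Use the variable $v=(1/\alpha-1)p/n\ge-p/n$. The leave-one-out residual is $e_i/(1-\Pi_{ii})$, and the predictive variance is $(1+va_i)/(1-\Pi_{ii})$. Up to a constant, $n$ times the criterion is
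$$-\frac12\sum_i\Big\{\log(1+va_i)+\frac{z_i^2}{1+va_i}\Big\}.$$
Its derivative in $v$ has the sign of
$$G(v)=\frac1n\sum_iw_i\,(z_i^2-1-va_i),\qquad w_i=\frac{a_i}{\{a_i+(1-a_i)y\}^2},\quad y=\frac1{1+v}.$$
The variable $y$ ranges over a bounded interval, on which $\max_i(|w_i-1|+|\partial_yw_i|)\to0$ uniformly.

The $z_i$ are centered Gaussian with variance $\tau$. Since $I-\Pi$ is a projection, their correlations satisfy $\sum_j\mathrm{corr}(z_i,z_j)^2\le(1-\max_j\Pi_{jj})^{-1}\le C$. Hence $\operatorname{Var}(\sum_ic_iz_i^2)\le C\sum_ic_i^2$ for deterministic $c_i$. Bounding a function of $y$ by its value at $0$ plus the integral of the absolute value of its derivative gives
$$\sup_y\Big|\frac1n\sum_i(w_i-1)(z_i^2-\tau)\Big|=o_P(n^{-1/2}).$$
The same variance bound applies to $c_i=1-(1-\Pi_{ii})/(1-p/n)$, which sum to zero and tend to zero uniformly. It gives $n^{-1}\sum_iz_i^2=\hat s^2+o_P(n^{-1/2})$. Thus, uniformly in $v$,
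$$G(v)=\hat s^2-1+o_P\big(n^{-1/2}+|\tau-1|\big)-v(1+o(1)).$$
Every maximizer therefore equals $\max\{-p/n,\ \hat s^2-1+o_P(n^{-1/2}+|\tau-1|)\}$, which is (5). The remaining claims follow from $\sqrt{(n-p)/2}\,(\hat s^2-1)\Rightarrow Z$ when $\tau=1$. ∎

## Appendix B. Technical lemmas

Assumptions (A0)–(A2) are in force throughout. The constants in Lemmas 1 and 2 are uniform over regular functions.

**Lemma 1 (Laplace expansion).** Let $F$ be regular. Put $\nu=\nu_{F,\lambda}$, $v=\theta-\theta_F$ and $H=\nabla^2F(\theta_F)$.

(a) For $0<\lambda\le1$,
$$\log\int e^{-F/\lambda}\pi\,d\theta=-\frac{F(\theta_F)}\lambda+\frac p2\log\lambda+\psi(F)+C_p+O(\sqrt\lambda),\tag{13}$$
where $\psi(F)=\log\pi(\theta_F)-\frac12\log\det H$ and $C_p$ depends only on $p$. The density of $\nu$ is at most $C\lambda^{-p/2}e^{-|v|^2/(4\lambda)}$ on $\{|v|\le\delta\}$, and at most $Ce^{-c/\lambda}\pi$ elsewhere. Also
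$$d_{\rm TV}\big(\nu,N(\theta_F,\lambda H^{-1})\big)\le C\sqrt\lambda,\qquad\nu(|v|\le\delta\sqrt\lambda)\ge c .$$
For $\lambda\ge1$ the density is at most $C\pi$. For every $\lambda$, $\nu(U)\ge c$.

(b) For $1\le|\beta|\le4$ and $\lambda\le1$,
$$\frac1{\beta!}\int_{|v|\le\delta}v^\beta\,d\nu=\lambda a_\beta+\lambda^2a'_\beta+O(\lambda^{5/2}).$$
The coefficients are bounded and are Lipschitz functions of $F$ in the $C^5(U)$ norm. The operator $D_1=\sum_\beta a_\beta\partial^\beta$ is
$$D_1=\tfrac12\operatorname{tr}(H^{-1}\nabla^2)+b_F^\top\nabla,\qquad b_F=H^{-1}\nabla\big\{\log\pi-\tfrac12\operatorname{tr}(H^{-1}\nabla^2F)\big\}(\theta_F).$$
The fourth-order part of $D_2=\sum_\beta a'_\beta\partial^\beta$ is $\frac18\{\operatorname{tr}(H^{-1}\nabla^2)\}^2$.

*Proof.* On $\{|v|>\delta\}$ we have $F-F(\theta_F)\ge\min(c_0,\delta^2/4)$, so this region is exponentially negligible. On the rest, put $v=tz$ with $t=\sqrt\lambda$. After removing the factor $e^{-F(\theta_F)/\lambda}$, the integrand is
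$$\rho_z(t)=\pi(\theta_F+tz)\exp\Big\{-\int_0^1(1-y)\,\nabla^2F(\theta_F+ytz)[z,z]\,dy\Big\}.$$
It lies between $ce^{-|z|^2}$ and $Ce^{-|z|^2/4}$. Its fourth derivative in $t$ is at most $C(1+|z|)^{12}e^{-|z|^2/4}$. Taylor's theorem gives
$$\rho_z(t)=\pi(\theta_F)e^{-z^\top Hz/2}\Big\{1+\sum_{j=1}^3t^jq_j(z)\Big\}+O\big(t^4(1+|z|)^{12}e^{-|z|^2/4}\big).$$
Since $\rho_{-z}(t)=\rho_z(-t)$, the polynomial $q_j$ has the parity of $j$. The first is $q_1=z^\top\nabla\log\pi-\frac16\nabla^3F[z,z,z]$.

The coefficients of the $q_j$ are polynomials in the derivatives of $F$ up to order five and of $\log\pi$ up to order three, evaluated at $\theta_F$. They are Lipschitz in $F$, because $|\theta_F-\theta_{F'}|\le2\sup_U|\nabla(F-F')|$ and one further derivative is bounded.

Integrating against $1$ and $z^\beta$, and using that odd Gaussian moments vanish, proves the claims for $\lambda\le1$. For $\lambda\ge1$, the function $e^{-(F-F(\theta_F))/\lambda}$ is at most one, and it is bounded below on $U$. ∎

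**Lemma 2 (one split).** Let $F$ be regular and $m,Q\ge1$. Suppose $G:\Theta\to\mathbb R$ is $C^5$ on $U$ and
$$|\nabla G(\theta_F)|\le Q\sqrt m,\qquad\max_{2\le j\le5}\sup_U|\nabla^jG|\le Qm,\qquad G(\theta_F)-\inf G\le Q .$$
Put $\phi=e^{G(\theta_F)-G}$ and, with derivatives at $\theta_F$,
$$A_1=D_1\phi/m,\qquad A_2=\{D_2\phi-\tfrac12(D_1\phi)^2\}/m^2 .$$
Then $|A_j|\le CQ^{2j}$, and for $u=m\lambda\le1$,
$$\Big|\log\int\phi\,d\nu_{F,\lambda}-uA_1-u^2A_2\Big|\le CQ^6u^{5/2}.$$

*Proof.* We have $|\partial^\beta\phi(\theta_F)|\le C(Q\sqrt m)^{|\beta|}$, which bounds $A_1$ and $A_2$. Write $v=\sqrt\lambda z$ and $y=uQ^2$. On $\{|v|\le\delta\}$,
$$|\log\phi|\le Q\sqrt u\,|z|+Qu|z|^2 .\tag{14}$$

Suppose first that $y\le c_1$, where $c_1\le1/8$ is a small constant. The fifth derivatives of $\phi$ on the segment from $\theta_F$ to $\theta$ are at most $C(Q\sqrt m)^5(1+|z|)^5e^{|z|+|z|^2/8}$. By Lemma 1(a), the remainder in the fourth-order Taylor expansion of $\phi$ integrates to $O(y^{5/2})$. The region $|v|>\delta$ contributes at most $Ce^{Q-c/u}\le Ce^{-c/(2y)}$. The errors in Lemma 1(b) contribute $O(\lambda^{5/2}Q^4m^2)=O(y^{5/2})$. Hence
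$$\int\phi\,d\nu_{F,\lambda}=1+\lambda D_1\phi+\lambda^2D_2\phi+O(y^{5/2}),$$
and taking logarithms proves the bound.

Now suppose $y>c_1$. The logarithm is at most $Q$. It is at least $-CQ$, by (14) on $\{|z|\le\delta\}$ and Lemma 1(a). Also $|uA_1+u^2A_2|\le Cy^{5/2}$. The whole expression is thus $O(Qy^{5/2})$. ∎

**Lemma 3 (subsamples).** There is $c_0>0$ for which $L$ is regular and the following hold.

(a) $\sup_U|\nabla^j(L_J-L)|=O_*(|J|^{-1/2})$ for $j\le5$, and $\mathbb P(L_J\text{ is not regular})\le C_q|J|^{-q}$ for every $q$.

(b) $\Lambda_J=-|J|\inf L_J=O_*(1)$.

(c) If $m=o(n)$, then with probability tending to one $L_n$ and all $L_T$ with $|T|=n-m$ are regular.

*Proof.* Rosenthal's inequality bounds the $L^q$ norms of the derivatives of $L_J-L$ up to order six at each point. The Sobolev embedding $W^{1,q}(U)\subset C(U)$ for $q>p$ then gives the first claim of (a). Together with the moment bounds for $\bar B_J-PB$, this controls the regularity requirements on $U$.

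For separation, take $c$ from (A0). For an integer $d$, let
$$Y_1=\min\Big\{dc,\ \inf_{|\theta|\ge\delta}\sum_{i\le d}\ell(\theta,X_i)\Big\}.$$
This variable has all moments, since it is at least $-\sum_{i\le d}B(X_i)$. By (A0) and the Cauchy-Schwarz inequality, $\mathbb EY_1>0$ for a large fixed $d$. Put $c_0=\mathbb EY_1/(2d)$. Then $L\ge2c_0$ on $\{|\theta|\ge\delta\}$, so $L$ is regular and $\nabla L(0)=0$.

Cut $J$ into blocks of length $d$. Then $|J|\inf_{|\theta|\ge\delta}L_J$ is at least a sum of $\lfloor|J|/d\rfloor$ independent copies of $Y_1$, minus fewer than $d$ terms $B(X_i)$. Rosenthal's and Markov's inequalities complete (a).

By (6), $0\le\Lambda_J\le|J||\nabla L_J(0)|^2$ when $L_J$ is regular. Otherwise $0\le\Lambda_J\le|J|\bar B_J$. So (b) follows from (a).

For (c), the Cauchy-Schwarz inequality gives $\sum_{i\in J}B(X_i)=o_P(n)$ uniformly over $|J|\le(m+1)d$. Thus $L_T-L_n$ is uniformly $o_P(1)$ in $C^6(U)$. Removing $S$ affects at most $m$ blocks of the full sample, so it lowers the block bound above by $o_P(n)$, uniformly in $S$. ∎

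In particular, for $m=o(n)$ the criterion $\mathcal K$ is continuous on $[0,\infty]$ with probability tending to one, and so has a maximizer.

**Lemma 4 (local expansion).** Let $m=o(n)$. Put $\hat M=P_n[\nabla\ell\nabla\ell^\top](\hat\theta)$ and $\hat\tau=\operatorname{tr}(\hat V^{-1}\hat M)/p$. Then, uniformly in $0\le u\le1$,
$$\mathcal K(u/m)-\mathcal K(0)=u\bar A_1+u^2\bar A_2+O_P(1)\,u^{5/2},$$
where $\bar A_2=O_P(1)$ and
$$\bar A_1=\frac p2\Big(\frac nk\hat\tau-1\Big)+O_P\Big(\frac{\sqrt m}n\Big).$$
Under (A3), $\bar A_2=-\kappa_m^2/(2m)+o_P(1)$.

*Proof.* Work on the event in Lemma 3(c), and apply Lemma 2 with $F=L_T$ and $G=mL_S$. Since $\theta_T=O_*(n^{-1/2})$, Lemma 3 shows that $\sqrt m\nabla L_S(\theta_T)$, $\bar B_S$ and $mL_S(\theta_T)+\Lambda_S$ are $O_*(1)$. We may therefore take $Q=O_*(1)$. Averaging gives the expansion with $\bar A_j=\operatorname{av}A_j$.

*The slope.* With all derivatives at $\theta_T$ and $H=\nabla^2L_T(\theta_T)$,
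$$A_1=\frac m2\nabla L_S^\top H^{-1}\nabla L_S-\frac12\operatorname{tr}(H^{-1}\nabla^2L_S)-b_{L_T}^\top\nabla L_S .$$
Put $\eta=\sqrt m/n$ and $g=\nabla L_S(\hat\theta)=O_*(m^{-1/2})$. The identity $L_T-L_n=-(m/k)(L_S-L_n)$ shows that $L_T-L_n$ is $O_*(\eta)$ in $C^5(U)$. Hence $\theta_T-\hat\theta$, $H-\hat V$ and $b_{L_T}-b_{L_n}$ are all $O_*(\eta)$.

Since $\nabla L_T(\theta_T)=0$ and $\nabla L_T(\hat\theta)=-(m/k)g$,
$$\nabla L_S(\theta_T)=\frac nkg+\nabla(L_S-L_T)(\theta_T)-\nabla(L_S-L_T)(\hat\theta)=\frac nkg+O_*(m^{-1/2}\eta).$$
It follows that
$$A_1=\frac{mn^2}{2k^2}\,g^\top\hat V^{-1}g-\frac12\operatorname{tr}\{\hat V^{-1}\nabla^2L_S(\hat\theta)\}-\frac nk\,b_{L_n}^\top g+O_*(\eta).$$
Sampling without replacement gives the exact identities
$$\operatorname{av}g=0,\qquad\operatorname{av}\nabla^2L_S(\hat\theta)=\hat V,\qquad\operatorname{av}gg^\top=\frac k{m(n-1)}\hat M .$$
These prove the formula for $\bar A_1$.

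*The quadratic term under (A3).* By subsequences, take $m$ fixed or divergent.

For fixed $m$, replacing $L_T$ by $L$ and $\theta_T$ by $0$ changes $A_2$ by $O_*(n^{-1/2})$. After this replacement $\phi=\prod_{i\in S}f(X_i|\theta)/f(X_i|0)$, so $\mathbb ED_2\phi=0$ by (A3). Also
$$D_1\phi=\sum_{i\in S}h(X_i)+\sum_{i<j\text{ in }S}s(X_i)^\top s(X_j).$$
The summands are uncorrelated, so $\mathbb E(D_1\phi)^2=m\kappa^2+\binom m2p=m\kappa_m^2$. The law of large numbers for U-statistics gives $\bar A_2\to-\kappa_m^2/(2m)$.

For $m\to\infty$, put $\Gamma=\sqrt m\nabla L_S(\theta_T)$ and use the coordinate $z=\sqrt m(\theta-\theta_T)$. Up to $O_*(m^{-1/2})$, the first four derivatives of $\phi$ at $z=0$ are those of $\phi_0=e^{-\Gamma^\top z-|z|^2/2}$. The terms of $D_2\phi/m^2$ of order below four are also $O_*(m^{-1/2})$. Since
$$\Delta\phi_0(0)=|\Gamma|^2-p,\qquad\Delta^2\phi_0(0)=|\Gamma|^4-2(p+2)|\Gamma|^2+p(p+2),$$
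we obtain
$$A_2=\tfrac18\{\Delta^2\phi_0(0)-(\Delta\phi_0(0))^2\}+O_*(m^{-1/2})=\frac p4-\frac{|\Gamma|^2}2+O_*(m^{-1/2}).$$
The slope calculation gives $\operatorname{av}|\Gamma|^2\to\operatorname{tr}M=p$. Thus $\bar A_2\to-p/4$, which is the limit of $-\kappa_m^2/(2m)$. ∎

**Lemma 5 (fixed blocks).** Fix $m$. The function $\Psi_m$ is continuous on $[0,\infty]$, with
$$\Psi_m(\lambda)=\tfrac12mp(\tau-1)\lambda+O(\lambda^2)\qquad(\lambda\to0).$$
Moreover $\sup_\lambda|\mathcal K(\lambda)-\Psi_m(\lambda)|\to0$ in probability. For each $\lambda_0>0$, $P\log\int e^{-\ell}d\nu_{L_n,\lambda}\to\Psi_1(\lambda)$ in probability, uniformly in $\lambda\ge\lambda_0$.

*Proof.* For regular $F$, the bound $\nu_{F,\lambda}(U)\ge c$ and (A2) give
$$c\,e^{-m\bar B_S}\le\int e^{-mL_S}\,d\nu_{F,\lambda}\le e^{m\bar B_S}.\tag{15}$$
Continuity of $\Psi_m$ follows by dominated convergence. The expansion is Lemma 2 with $F=L$ and $G=mL_S$, because $\mathbb ED_1\phi=m(\operatorname{tr}M-p)/2$.

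For $\lambda\le\lambda_0\le1/m$, Lemma 4 and $\mathcal K(0)=O_P(n^{-1/2})$ give $|\mathcal K-\Psi_m|\le o_P(1)+O_P(1)\lambda_0$. It therefore suffices to treat $\lambda\ge\lambda_0$.

Regular functions are uniformly bounded below. So, on the event in Lemma 3(c),
$$\max_T\sup_{\lambda\ge\lambda_0}d_{\rm TV}(\nu_{L_T,\lambda},\nu_\lambda)\le C\int\min\big\{1,\max_T|L_T(\theta)-L(\theta)|\big\}\,\pi(\theta)\,d\theta=:\epsilon_n .$$
For each $\theta$, the maximum in the integrand tends to zero almost surely, since $\ell(\theta,\cdot)$ is integrable and $m$ is fixed. By dominated convergence, $\epsilon_n=o_P(1)$.

By (15), replacing $\nu_{L_T,\lambda}$ with $\nu_\lambda$ changes each summand of $\mathcal K$ by at most $\min\{C+2m\bar B_S,\ Ce^{2m\bar B_S}\epsilon_n\}$. Truncating $\bar B_S$ shows that the average of this bound is $o_P(1)$. What remains is a U-statistic whose kernel is continuous on the compact set $[\lambda_0,\infty]$ and has an integrable envelope. It converges uniformly to $\Psi_m$ by finite bracketing and the law of large numbers.

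The last claim follows from the same replacement, with $L_n$ in place of $L_T$ and $P$ in place of the average. ∎

**Lemma 6 (predictive risk).** Assume (A3), and fix a bounded $g$ with $Pg=0$. Put $R(\lambda)=\mathrm{KL}(P_{n,g}\|\bar f_{1/(n\lambda)})$, $\zeta=\sqrt n\lambda$ and $N_n=P[gh]-\sqrt n\,\hat\theta^\top P[sh]$. Uniformly in $\lambda\le1$,
$$n\{R(\lambda)-R(0)\}=-\zeta\{N_n+o_P(1)\}+\tfrac12\zeta^2\{\kappa^2+o_P(1)+O(\sqrt\lambda)\}.$$
For each $\lambda_0>0$ there is $c>0$ such that $\inf_{\lambda\ge\lambda_0}R(\lambda)-R(0)\ge c$ with probability tending to one.

*Proof.* Apply Lemma 2 with $m=1$, $F=L_n$, $G=\ell(\cdot,x)$ and $Q=CB(x)$. Integrating over $x\sim P_{n,g}$ gives
$$R(\lambda)-R(0)=-\lambda P_{n,g}A_1-\lambda^2P_{n,g}A_2+O(\lambda^{5/2}).$$
As in the case of fixed $m$ in Lemma 4, $P_{n,g}A_2\to-\kappa^2/2$.

Next, $A_1=(D_1f/f)(\hat\theta)$, and the coefficients of $D_1$ converge to those defining $h$. By (A3) and (8),
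$$PA_1=-\hat\theta^\top P[sh]+o_P(n^{-1/2}),\qquad P[gA_1]=P[gh]+o_P(1).$$
Hence $\sqrt nP_{n,g}A_1=N_n+o_P(1)$, which proves the expansion.

For $\lambda\ge\lambda_0$, Lemma 5 and (15) give $R(\lambda)-R(0)\to-\Psi_1(\lambda)$ uniformly in probability. This limit is continuous on $[\lambda_0,\infty]$, and it is strictly positive by (A3). ∎
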